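\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Secure GDoF and Constant-Gap Secure Capacity of the General Gaussian Wiretap Channel with a Helper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the secure generalized degrees-of-freedom (GDoF) of the Gaussian wiretap channel with a helper, for all four link strengths and for every choice of the channel coefficients. A single closed-form expression applies unless the link strengths are balanced and the cross ratio of the channel is rational. In that case the GDoF is given by an entropy formula, and it is strictly smaller whenever all link strengths are positive. We also approximate the secure capacity. At high SNR the gap is bounded for every unbalanced channel, and for every balanced channel whose cross ratio is neither rational nor a Liouville number. Uniformly in the SNR, the gap is $O(\log(1/\delta))$ bits outside a set of cross ratios of measure $\delta$, and this order cannot be improved. The scheme superposes aligned constellations with randomly chosen weights and provides strong secrecy. The converse holds under weak secrecy.
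\end{abstract}

\section{Introduction}

In the wiretap channel \cite{Wyner,CK}, a positive secure rate requires some advantage of the legitimate receiver over the eavesdropper. A helper that sends a jamming signal can create this advantage \cite{TY,Tang}, although its signal also reaches the legitimate receiver. The Gaussian wiretap channel with a helper is the smallest network in which this tension appears.

The secure capacity of this channel is unknown, and most results concern high SNR. He and Yener \cite{HY} showed that structured jamming gives positive secure degrees-of-freedom (DoF), and that $1/2$ is achievable when the cross ratio of the channel gains is an algebraic irrational. Xie and Ulukus \cite{XU} proved that the secure DoF is $1/2$ for almost all gains. The GDoF metric \cite{ETW} is finer, as it lets the links have different strengths. Fritschek and Wunder \cite{FW} studied it when the two links to the eavesdropper are equally strong. They gave three upper bounds and a layered scheme, which match only for some parameters. Chen and Geng \cite{CG} determined the secure GDoF of the symmetric channel, a one-parameter family, for almost all coefficients. Their converse covers asymmetric channels, but they did not give a matching scheme there, and they left the constant-gap capacity for future work. The effect of finite-precision channel knowledge on the related Z-channel was studied in \cite{CJ}.

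This work treats the general channel and makes three contributions.
\begin{itemize}
\item We characterize the secure GDoF for all link strengths and \emph{all} coefficients (Theorem~\ref{thm:gdof}). This extends the main theorem of \cite{CG}, identifies its exceptional set exactly, and closes the gap in \cite{FW}.
\item We approximate the secure capacity at every SNR (Theorem~\ref{thm:gap}). This gives a constant gap under an explicit condition that involves only the cross ratio (Corollary~\ref{cor:gap}).
\item We show that some such condition is necessary. Every rational cross ratio costs a positive fraction of the contested signal levels (Proposition~\ref{prop:sigma}), even when the transmitter adds its own artificial noise.
\end{itemize}
The loss at a rational cross ratio is determined by a variational formula, which we bound but in general do not evaluate.

Several ingredients come from earlier work. Aligning each layer with a jamming layer, at a leakage of one bit per layer, is the method of \cite{HY}. Our three main upper bounds reduce to those of \cite{FW} in their setting, and one of them follows the two-step argument of \cite{XU}. Constant-gap results with outage sets appear in \cite{NM,OEN}. For interference channels without secrecy, the loss at rational gains was discovered in \cite{EO} and expressed through entropies in \cite{WSV,SB}. The main new element of our scheme is the choice of the layer weights. Instead of stacking the layers on separate power levels, we superpose them at comparable levels with random weights, in the spirit of Marstrand's projection theorem \cite{Marstrand}. The receiver then separates them through a collision estimate, and no minimum distance is needed for the overall constellation.

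Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. The converse is in Section~\ref{sec:conv}, the achievability is in Sections~\ref{sec:ach} and~\ref{sec:sep}, and Section~\ref{sec:concl} concludes. We write $\Hen$, $\hen$ and $\Imu$ for entropy, differential entropy and mutual information. Logarithms are to base $2$, $(x)^+=\max\{0,x\}$, $\log^+x=(\log x)^+$, and $\fl{\cdot}$ acts coordinatewise. \emph{The constant implied by $O(\cdot)$ is always universal}: it does not depend on the gains, the SNR or the block length. A reduced fraction $r/s$ has coprime integers $r$ and $s\ge1$.

\section{System model}\label{sec:model}

Transmitter~1 has a confidential message for receiver~1. Transmitter~2 is the helper and receiver~2 is the eavesdropper. At time $t$,
\begin{equation}
y_k(t)=g_{k1}x_1(t)+g_{k2}x_2(t)+z_k(t),\qquad k=1,2,
\end{equation}
where the $z_k(t)$ are i.i.d.\ $\mathcal N(0,1)$ and $\E\|x_k^n\|^2\le n$. The gains are real, satisfy $|g_{k\ell}|\ge1$, and are known to all nodes.

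The message $w$ is uniform over $2^{nR}$ values and is encoded stochastically into $x_1^n$. The helper's sequence $x_2^n$ is random and independent of $(w,x_1^n)$. The nodes share no randomness. A rate $R$ is achievable if, for every $\epsilon>0$, some code has error probability at most $\epsilon$ and $\Imu(w;y_2^n)\le n\epsilon$. The secure capacity $C$ is the supremum of the achievable rates. All our lower bounds also hold with strong secrecy, $\Imu(w;y_2^n)\to0$, and with $|x_k(t)|\le1$.

For the GDoF we follow \cite{CG} and set
\[
g_{k\ell}=\sqrt{P^{\alpha_{k\ell}}}\,h_{k\ell},\qquad \alpha_{k\ell}\ge0,\quad h_{k\ell}\in(1,2],\qquad d=\lim_{P\to\infty}\frac{C}{\frac12\log P}.
\]
We call the link strengths \emph{balanced} if $\Delta\triangleq\alpha_{11}+\alpha_{22}-\alpha_{12}-\alpha_{21}$ is zero. The \emph{cross ratio} is
\[
\theta\triangleq\frac{g_{12}g_{21}}{g_{11}g_{22}}=P^{-\Delta/2}\,\frac{h_{12}h_{21}}{h_{11}h_{22}}.
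\]
Let $\psi=\theta$ if $|\theta|\le1$, and $\psi=1/\theta$ otherwise.

Suppose the inputs are scaled so that both reach the eavesdropper with the same gain $\mu$. Their gains at receiver~1 are then $A$ and $B=\theta A$, where
\[
\mu\triangleq\min\{|g_{21}|,|g_{22}|\},\qquad A\triangleq\mu g_{11}/g_{21},\qquad B\triangleq\mu g_{12}/g_{22}.
\]
We also define
\[
L\triangleq\max\{1,\min\{\mu,|B|\}\},\qquad F\triangleq\max\{1,|A|/L\},\qquad N\triangleq\max\{1,|A|,|B|\}/F.
\]
Informally, $\log F$ signal levels at receiver~1 can be protected for free, and the other $\log N$ levels are contested by the message and the jamming signal. The definitions give
\begin{equation}\label{eq:facts}
1\le L\le\min\{\mu,N\},\qquad |A|\le FL,\qquad \min\{\mu,|B|\}\le L\le\max\{1,|B|\}.
\end{equation}
Moreover, if $N>1$, then $\max\{|A|,|B|\}=FN$ and $\min\{|A|,|B|\}=|\psi|FN$.

\section{Main result}\label{sec:main}

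Let $m=\min\{\alpha_{21},\alpha_{22}\}$ and
\[
a=(\alpha_{11}-\alpha_{21}+m)^+,\qquad b=(\alpha_{12}-\alpha_{22}+m)^+,\qquad f=(a-\min\{b,m\})^+,
\]
and put
\begin{equation}
d^*\triangleq\min\Bigl\{a,\ \max\{f,b\},\ \frac{f+\max\{a,b\}}{2}\Bigr\}.
\end{equation}
For real $\theta\ne0$, define
\begin{equation}\label{eq:sigma}
\sigma(\theta)\triangleq\sup\frac{\Imu(V;X+\theta Y)-\Imu(V;X+Y)}{\Hen(X+\theta Y)}.
\end{equation}
The supremum is over finitely valued $(V,X,Y)$ such that $X$ and $Y$ are integers, $Y$ is independent of $(V,X)$, and $\Hen(X+\theta Y)>0$.

\begin{theorem}\label{thm:gdof}
For all link strengths $\alpha_{k\ell}\ge0$ and all coefficients $h_{k\ell}\in(1,2]$, the secure GDoF exists and equals
\[
d=\begin{cases}
d^*, & \Delta\ne0,\\
(\alpha_{11}-\alpha_{21})^++\sigma(\theta)\,\alpha_{\min}, & \Delta=0,
\end{cases}
\]
where $\alpha_{\min}=\min_{k,\ell}\alpha_{k\ell}$. In particular, $d=d^*$ except when $\Delta=0$, $\alpha_{\min}>0$ and $\theta$ is rational, and in that case $d<d^*$.
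\end{theorem}

The last assertion rests on the following properties of $\sigma$, which are proved in Appendix~\ref{app:sigma}.

\begin{proposition}\label{prop:sigma}
We have $0\le\sigma\le1/2$ and $\sigma(1)=0$. If $\theta$ is irrational, then $\sigma(\theta)=1/2$. For every nonzero reduced fraction $r/s$,
\begin{equation}\label{eq:sigmaup}
\sigma(r/s)\le\tfrac12-2^{-37}|rs|^{-56}.
\end{equation}
On the other hand, $\sigma(r/s)\ge\frac12-\frac{1}{2\log\max\{|r|,s\}}$ for $r/s\neq\pm1$, and $\sigma(k)\ge\frac12-O(k^{-1/2})$ for integers $k\ge2$.
\end{proposition}

At finite SNR, the counterpart of $d^*$ is
\begin{align}
\bar C&\triangleq\min\bigl\{\log^+|A|,\ \log\max\{F,|B|\},\ \log F+\tfrac12\log N\bigr\}\label{eq:Cbar}\\
&=\log F+\min\bigl\{\log^+(|\psi|N),\ \tfrac12\log N\bigr\}.\label{eq:Cbar2}
\end{align}
The two forms agree because $\max\{1,|A|\}=\max\{F,|A|\}$.

\begin{theorem}\label{thm:gap}
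The following statements hold for all real gains with $|g_{k\ell}|\ge1$.
\begin{itemize}
\item[(a)] $C\le\bar C+O(1)$.
\item[(b)] Let $r/s$ be a reduced fraction with $s\le\sqrt N$ and $|s\psi-r|\le1/\sqrt N$. (One exists by Dirichlet's theorem.) Then
\[
C\ge\bar C-O(1)\quad\text{if } r=0,\qquad\qquad C\ge\bar C-O\Bigl(\frac{\log 2N}{\log 2s}\Bigr)\quad\text{if } r\ne0.
\]
\item[(c)] If $r/s$ is a nonzero reduced fraction with $|\theta-r/s|\le1/N$, then
\[
C\le\log F+\sigma(r/s)\log N+O(\log 2|rs|).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Parts (a) and (c) are proved in Section~\ref{sec:conv}. Part (b) is proved in Sections~\ref{sec:ach} and~\ref{sec:sep}.
\end{proof}

For $\omega\ge3$, let $\mathcal O_\omega$ be the set of cross ratios for which $|s\psi-r|<(2s)^{-\omega}$ for some integers $s\ge1$ and $r\ne0$.

\begin{corollary}\label{cor:gap}
\leavevmode
\begin{itemize}
\item[(i)] If $\theta\notin\mathcal O_\omega$, then $|C-\bar C|=O(\omega)$, whatever the magnitudes of the gains. The set $\mathcal O_\omega$ has measure at most $20\cdot2^{-\omega}$ with respect to $\mathrm d\theta/|\theta|$.
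\item[(ii)] Fix the $\alpha_{k\ell}$ and $h_{k\ell}$. Then $C-\frac{d^*}{2}\log P$ stays bounded as $P\to\infty$ if $\Delta\ne0$. The same holds if $\Delta=0$ and $\theta$ is irrational and not a Liouville number.
\item[(iii)] Let $\Delta=0$ and $\alpha_{\min}>0$. Then $\bar C-C$ is unbounded in $P$ if $\theta$ is rational, and also if $\log(1/|\theta-r/s|)\ge|rs|^{57}$ for infinitely many reduced fractions $r/s$.
\end{itemize}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gdof}]
Up to $O(1)$, the quantities $\log^+|A|$, $\log^+|B|$, $\log F$ and $\log N$ are $\frac12\log P$ times $a$, $b$, $f$ and $\max\{a,b\}-f$, respectively. Hence
\begin{equation}\label{eq:Cd}
\bar C=\tfrac{d^*}{2}\log P+O(1).
\end{equation}
The case $\Delta\ne0$ follows from Corollary~\ref{cor:gap}(ii).

If $\Delta=0$, then $\theta$ does not depend on $P$, and
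\[
a=b=\min\{\alpha_{11},\alpha_{12}\},\qquad f=(\alpha_{11}-\alpha_{21})^+,\qquad a-f=\alpha_{\min}.
\]
Thus $d^*=f+\alpha_{\min}/2$. The upper bound $f+\sigma(\theta)\alpha_{\min}$ follows from Theorem~\ref{thm:gap}(a) for irrational $\theta$, and from Theorem~\ref{thm:gap}(c) for rational $\theta$. The matching lower bound is Lemma~\ref{lm:var} if $\alpha_{\min}>0$. If $\alpha_{\min}=0$, then $N$ is bounded and Theorem~\ref{thm:gap}(b) suffices. Proposition~\ref{prop:sigma} gives the last assertion.
\end{proof}

\begin{remark}
In the symmetric channel, $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha$. The triple $(a,b,f)$ is $(1,0,1)$ for $\alpha\le\frac12$, is $(1,2\alpha-1,2-2\alpha)$ for $\frac12\le\alpha\le1$, and is $((2-\alpha)^+,\alpha,0)$ for $\alpha\ge1$. So $d^*$ is the curve of \cite[Theorem~1]{CG}. For $\alpha\ne1$, that curve is therefore correct for every choice of the coefficients, with a bounded gap in capacity. For $\alpha=1$, it is correct exactly when $\theta$ is irrational.
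\end{remark}

\begin{remark}
For $(\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22})=(4,4,5,6)$ we get $d=5/2$, while the general converse of \cite{CG} gives $3$. For $(4,3,4,4)$ we again get $d=5/2$, while the scheme of \cite{FW} gives $2$. When $\alpha_{21}=\alpha_{22}$, $d^*$ equals the upper bound of \cite{FW}.
\end{remark}

\begin{remark}
The trade-off in Corollary~\ref{cor:gap}(i) has the optimal order. Take $g_{11}=g_{21}=g_{22}=2^\omega$ and $|\theta-1|\le2^{-\omega-1}$. Then $\bar C=\omega/2+O(1)$, whereas Theorem~\ref{thm:gap}(c) with $r=s=1$ gives $C=O(1)$. So a gap of order $\omega$ does occur on a set of measure about $2^{-\omega}$.
\end{remark}

\section{Converse}\label{sec:conv}

We first reduce the channel to a deterministic one, and then bound the latter. The following estimate is used throughout.

\begin{lemma}\label{lm:round}
Let $U$ be a random vector in $\mathbb R^n$. If a function $\hat U$ of a random variable $S$ satisfies $\E\|U-\hat U\|^2\le n\beta^2$, then $\Hen(\fl U\mid S)\le n\log(1+\beta)+O(n)$.
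\end{lemma}
\begin{proof}
Let $D=\fl U-\fl{\hat U}$, and let $W$ be independent of $D$ and uniform on $[0,1)^n$. Then $\Hen(\fl U\mid S)\le\Hen(D)=\hen(D+W)\le\frac n2\log(2\pi e(\beta+2)^2)$.
\end{proof}

A \emph{test triple} of length $n$ consists of a finitely valued $V$ and random vectors $X,Y\in[0,1)^n$, with $Y$ independent of $(V,X)$. For such a triple, let
\[
\bar X=\fl{LX},\qquad\bar Y=\fl{LY},\qquad\bar Z=\fl{AX+BY},\qquad\Gamma=\Imu(V;\bar Z)-\Imu(V;\bar X+\bar Y).
\]

\begin{lemma}\label{lm:red}
$C\le\sup\Gamma/n+O(1)$, where the supremum is over all $n$ and all test triples.
\end{lemma}
\begin{proof}
Given a code, put $U_k=g_{2k}x_k^n/\mu$, so that
\[
y_1^n=AU_1+BU_2+z_1^n,\qquad y_2^n=\mu(U_1+U_2)+z_2^n.
\]
Let $J=(\fl{U_1},\fl{U_2})$, $X=U_1-\fl{U_1}$ and $Y=U_2-\fl{U_2}$.

The eavesdropper nearly knows $J$. Indeed, one of $U_1,U_2$ has second moment at most $n$, and $y_2^n/\mu$ estimates the other with mean square error at most $2n$. Given $J$, the eavesdropper also knows $L(X+Y)$ up to the noise $(L/\mu)z_2^n$, and $L\le\mu$. Lemma~\ref{lm:round} gives $\Hen(J,\bar X+\bar Y\mid y_2^n)=O(n)$. Therefore
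\begin{equation}\label{eq:eve}
\Imu(w;y_2^n)\ge\Imu(w;J)+\Imu(w;\bar X+\bar Y\mid J)-O(n).
\end{equation}
Next, $y_1^n$ is a function of $(J,\bar Z)$ plus $e+z_1^n$, where $e\in[0,1)^n$. So $\Imu(w;y_1^n\mid J,\bar Z)\le\hen(e+z_1^n)-\hen(z_1^n)=O(n)$, and
\begin{equation}\label{eq:bob}
\Imu(w;y_1^n)\le\Imu(w;J)+\Imu(w;\bar Z\mid J)+O(n).
\end{equation}
Fano's inequality and the secrecy constraint give $n((1-\epsilon)R-\epsilon)-1\le\Imu(w;y_1^n)-\Imu(w;y_2^n)$. Conditioned on any value of $J$, the vector $Y$ is still independent of $(w,X)$, so $(w,X,Y)$ is a test triple. Subtract \eqref{eq:eve} from \eqref{eq:bob} and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}(a)}

Fix a test triple. We use two inequalities. The first is
\begin{equation}\label{eq:aux1}
\Imu(V;\bar X)-\Imu(V;\bar X+\bar Y)\le\Hen(\bar X\mid\bar X+\bar Y)\le\Hen(\bar Y).
\end{equation}
The second is
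\begin{equation}\label{eq:aux2}
\Hen(\bar Y\mid\bar Z,X)=O(n).
\end{equation}
If $L\le|B|$, this follows from Lemma~\ref{lm:round}. Otherwise $L=1$ by \eqref{eq:facts}, and $\bar Y=0$. We now bound $\Gamma$ by each of the three terms in \eqref{eq:Cbar}.

\emph{First term.} We have $\Gamma\le\Imu(V;\bar Z\mid Y)\le\Hen(\bar Z\mid Y)\le n\log^+|A|+O(n)$.

\emph{Second term.} Let $Y^*=\fl{BY/F}$. Since $Y^*$ is independent of $(V,X)$,
\begin{align*}
\Imu(V;\bar Z)&\le\Imu(V;\bar X)+\Imu(V;\bar Z\mid\bar X,Y^*)\\
&\le\Imu(V;\bar X)+\Hen(\bar Z\mid\bar X,Y^*)-\Hen(\bar Z\mid V,X,Y^*).
\end{align*}
Because $|A|/L\le F$, the pair $(\bar X,Y^*)$ determines each coordinate of $AX+BY$ to within $2F$. Hence $\Hen(\bar Z\mid\bar X,Y^*)\le n\log F+O(n)$. By \eqref{eq:aux2},
\[
\Hen(\bar Z\mid V,X,Y^*)\ge\Hen(\bar Y\mid Y^*)-O(n)\ge\Hen(\bar Y)-\Hen(Y^*)-O(n).
\]
Combining these bounds with \eqref{eq:aux1} gives
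\[
\Gamma\le n\log F+\Hen(Y^*)+O(n)\le n\log\max\{F,|B|\}+O(n).
\]

\emph{Third term.} We have $\Imu(V;\bar Z)\le\Imu(V;\bar X,Y)+\Hen(\bar Z\mid\bar X,Y)\le\Imu(V;\bar X)+n\log F+O(n)$. So \eqref{eq:aux1} gives
\[
\Gamma\le n\log F+\Hen(\bar Y)+O(n).
\]
On the other hand, \eqref{eq:aux2} gives $\Hen(\bar Z\mid X)\ge\Hen(\bar Y)-O(n)$, and so
\[
\Gamma\le\Imu(X;\bar Z)\le n\log(FN)-\Hen(\bar Y)+O(n).
\]
Averaging the last two displays yields $\Gamma\le n\log F+\frac n2\log N+O(n)$. Lemma~\ref{lm:red} completes the proof.

\subsection{Proof of Theorem~\ref{thm:gap}(c)}

Let $\Xi=\bar X+\frac rs\bar Y$. Then
\[
AX+BY-\frac AL\,\Xi=\frac AL(LX-\bar X)+\frac{Ar}{Ls}(LY-\bar Y)+A\Bigl(\theta-\frac rs\Bigr)Y.
\]
By \eqref{eq:facts}, each coordinate of the right side is at most $F(2+|r|)$ in absolute value. Lemma~\ref{lm:round} gives
\[
\Gamma\le\Imu(V;\Xi)-\Imu(V;\bar X+\bar Y)+n\log F+O(n\log2|rs|).
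\]
For a large integer $M$, the linear map $x\mapsto\sum_tM^tx_t$ is injective on the finitely many values of $\Xi$ and on those of $\bar X+\bar Y$. It turns $\bar X$ and $\bar Y$ into integers, so \eqref{eq:sigma} applies:
\[
\Imu(V;\Xi)-\Imu(V;\bar X+\bar Y)\le\sigma(r/s)\,\Hen(\Xi).
\]
(This is trivial if $\Hen(\Xi)=0$.) Each coordinate of $s\Xi$ takes at most $(s+|r|)L+1$ values, and $L\le N$. Thus $\Hen(\Xi)\le n\log N+O(n\log2|rs|)$, and Lemma~\ref{lm:red} gives the claim.

\section{Achievability}\label{sec:ach}

\subsubsection{Codebook}
The helper sends i.i.d.\ symbols from a finite set, so transmitter~1 faces a memoryless wiretap channel. We use the wiretap coding theorem in the following form. If $V'$ is finitely valued and $V'\to x_1\to(y_1,y_2)$ is a Markov chain, then every rate below $\Imu(V';y_1)-\Imu(V';y_2)$ is achievable \cite{CK}, also with strong secrecy \cite{Hayashi,BL}.

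\subsubsection{Constellation and alignment}
Let $(V,v)$ and $u$ be independent and finitely valued, with $|v|,|u|\le1$. These signals use the contested levels and will be chosen below. For the free levels, let $G=\fl F$, and let $v_0$ be independent of them and uniform on $\{0,\frac1G,\dots,\frac{G-1}{G}\}$. Let $u_0$ be an independent copy of $v_0$ if $|B|\le L$, and let $u_0=0$ otherwise. The inputs are
\[
x_1=\frac{\mu}{2g_{21}}\Bigl(v+\frac{v_0}{L}\Bigr),\qquad x_2=\frac{\mu}{2g_{22}}\Bigl(u+\frac{u_0}{L}\Bigr),
\]
which satisfy $|x_k|\le1$. With $S\triangleq Av+Bu$, the outputs are
\[
y_1=\frac S2+\frac{Av_0}{2L}+\frac{Bu_0}{2L}+z_1,\qquad y_2=\frac\mu2(v+u)+\frac{\mu}{2L}(v_0+u_0)+z_2.
\]
In both cases $|Bu_0/L|\le1$.

\subsubsection{Secure rate analysis}
The next lemma removes the noise and the free levels from the problem.

\begin{lemma}\label{lm:rate}
$C\ge\log F+\Hen(\fl{S/F})-\Hen(S\mid V)-\Imu(V;v+u)-O(1)$.
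\end{lemma}
\begin{proof}
Take $V'=(V,v_0)$. At the eavesdropper, independence gives
\[
\Imu(V';y_2)\le\Imu(V;v+u)+\Imu\Bigl(v_0;\frac{\mu}{2L}(v_0+u_0)+z_2\Bigr)\le\Imu(V;v+u)+1.
\]
For the last step, if $|B|\le L$, then $\Imu(v_0;v_0+u_0)\le\log(2G-1)-\log G<1$. Otherwise $\mu\le L$ by \eqref{eq:facts}, so $v_0$ is received with amplitude at most $1/2$.

At receiver~1,
\[
\hen(y_1\mid V')\le\Hen(S\mid V)+\hen\Bigl(\frac{Bu_0}{2L}+z_1\Bigr)\le\Hen(S\mid V)+O(1).
\]
It remains to bound $\hen(y_1)=\Imu(S;y_1)+\hen(y_1\mid S)$ from below. Since $2y_1/F$ estimates $S/F$ with mean square error $O(1)$, Lemma~\ref{lm:round} gives $\Imu(S;y_1)\ge\Hen(\fl{S/F})-O(1)$. If $G\ge2$, then $|A|/L=F$, and the $G$ values of $Av_0/(2L)$ are at least $1/2$ apart. So for every $G$ the density of $Av_0/(2L)+z_1$ is $O(1/G)$, and $\hen(y_1\mid S)\ge\log F-O(1)$.
\end{proof}

The choice $v=u=0$ gives
\begin{equation}\label{eq:free}
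C\ge\log F-O(1).
\end{equation}
This proves Theorem~\ref{thm:gap}(b) for $N=1$, so we assume $N>1$ from now on. If $v$ and $u$ are i.i.d., then $S/F$ has the same distribution as $N(v+\psi u)$, up to a fixed sign.

\subsection{Rate analysis when $r=0$}

Here $s=1$ and $|\psi|\le1/\sqrt N$. If $|\psi|N\le2$, then \eqref{eq:free} and \eqref{eq:Cbar2} suffice. Otherwise $N>4$ and $|\psi|<1/2$. Let $K=\lceil|\psi|N/2\rceil$, let $j$ and $j'$ be independent and uniform on $\{0,\dots,K-1\}$, and take
\[
V=j,\qquad v=j/K,\qquad u=j'/K.
\]
For integers $|k'|<K$ we have $|\psi k'|\le\psi^2N/2\le1/2$. Hence the $K^2$ numbers $j+\psi j'$ are at least $|\psi|$ apart. Since $|\psi|N/K\ge1$, it follows that $\Hen(\fl{S/F})=2\log K$. Also $\Hen(S\mid V)\le\log K$ and $\Imu(V;v+u)\le1$. Lemma~\ref{lm:rate} gives
\[
C\ge\log F+\log(|\psi|N)-O(1)\ge\bar C-O(1).
\]

\subsection{Rate analysis when $r\ne0$}

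Note that $\log 2N/\log2s\ge1$. If $s\le2$, then this ratio is at least $\frac12\log N$, and \eqref{eq:free} suffices. So let $s\ge3$ and put $K=\lceil s/2\rceil$, which satisfies $2\le K\le\sqrt N$.

We claim that
\begin{equation}\label{eq:sepK}
\text{the $K^2$ numbers } j+\psi j',\ \ 0\le j,j'<K,\ \text{ are at least } \tfrac{1}{4K} \text{ apart}.
\end{equation}
Let $k,k'$ be integers with $|k|,|k'|<K$, not both zero. If $k'=0$, then $|k+\psi k'|\ge1$. Otherwise $0<|k'|<s/2$, so $s$ does not divide $rk'$, and
\[
|k+\psi k'|\ge\frac1s-\frac s2\cdot\frac{1}{s\sqrt N}\ge\frac1{2s}\ge\frac{1}{4K}.
\]
This proves \eqref{eq:sepK}.

We use $\rho=1+\fl{\log\sqrt N/\log K}\ge2$ layers, of sizes
\[
K_1=\dots=K_{\rho-1}=K,\qquad K_\rho=\fl{\sqrt N/K^{\rho-1}}.
\]
Then $1\le K_\rho<K$, and $M\triangleq\prod_iK_i$ lies between $\sqrt N/2$ and $\sqrt N$. Let all $j_i$ and $j_i'$ be independent and uniform on $\{0,\dots,K_i-1\}$. For weights $\lambda_i\in[0,1]$, take
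\begin{equation}\label{eq:layers}
V=(j_1,\dots,j_\rho),\qquad v=\frac1{\rho K}\sum_{i=1}^\rho\lambda_ij_i,\qquad u=\frac1{\rho K}\sum_{i=1}^\rho\lambda_ij_i'.
\end{equation}
The two transmitters use the same weights. Hence, for any choice of them,
\[
\Imu(V;v+u)\le\sum_i\Imu(j_i;j_i+j_i')\le\rho,\qquad\Hen(S\mid V)\le\log M\le\tfrac12\log N.
\]

\begin{lemma}\label{lm:sep}
There are weights for which $\Hen(\fl{S/F})\ge\log N-\log(28\rho)$.
\end{lemma}
\begin{proof}
See Section~\ref{sec:sep}.
\end{proof}

Lemma~\ref{lm:rate} now gives $C\ge\log F+\frac12\log N-O(\rho)\ge\bar C-O(\rho)$. Since $2s\le4K\le K^3$, we have $\rho\le\log N/\log K\le3\log N/\log2s$. This completes the proof of Theorem~\ref{thm:gap}(b).

\subsection{Rate analysis when the cross ratio is fixed}

For balanced channels we use the same construction with general layers.

\begin{lemma}\label{lm:var}
If $\theta$ is fixed and $N\to\infty$, then $C\ge\log F+(\sigma(\theta)-o(1))\log N$.
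\end{lemma}
\begin{proof}
Fix $(V,X,Y)$ as in \eqref{eq:sigma}, with $|X|,|Y|\le m_0$. Put $\xi=X+\theta Y$ and $\rho=\fl{\log N/\Hen(\xi)}$. Take $\rho$ independent copies $(V_i,X_i,Y_i)$, and apply Lemma~\ref{lm:rate} to
\[
\mathbf V=(V_1,\dots,V_\rho),\qquad v=\frac{1}{\rho m_0}\sum_i\lambda_iX_i,\qquad u=\frac{1}{\rho m_0}\sum_i\lambda_iY_i.
\]
Then $S=\frac{A}{\rho m_0}\sum_i\lambda_i\xi_i$. For all weights in $[0,1]$,
\[
\Hen(S\mid\mathbf V)\le\rho\,\Hen(\xi\mid V),\qquad\Imu(\mathbf V;v+u)\le\rho\,\Imu(V;X+Y).
\]

Draw the weights independently and uniformly from $[0,1]$. Let $\delta$ be the least distance between two values of $\xi$. Two distinct values of $\boldsymbol\xi=(\xi_1,\dots,\xi_\rho)$ differ by at least $\delta$ in some coordinate, and $|A|/F\ge|\psi|N$. So they produce the same $\fl{S/F}$ with probability at most $\kappa\rho/N$, where $\kappa=2m_0/(|\psi|\delta)$.

Let $p$ be the probability mass function of $\boldsymbol\xi$. Averaged over the weights, the probability of the value of $\fl{S/F}$ produced by $\boldsymbol\xi$ is thus at most $p(\boldsymbol\xi)+\kappa\rho/N$. By Jensen's inequality,
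\begin{align*}
\E_\lambda\,\Hen(\fl{S/F})&\ge-\E\log\bigl(p(\boldsymbol\xi)+\kappa\rho/N\bigr)\\
&\ge\E\min\{-\log p(\boldsymbol\xi),\ \log N-\log(\kappa\rho)\}-1\\
&\ge\rho\,\Hen(\xi)-o(\log N).
\end{align*}
The last step holds because $-\log p(\boldsymbol\xi)$ is a sum of $\rho$ bounded i.i.d.\ terms with mean $\Hen(\xi)$, and $\log N\ge\rho\,\Hen(\xi)$. Fix weights that attain at least this average. Then
\[
C\ge\log F+\rho\bigl(\Imu(V;\xi)-\Imu(V;X+Y)\bigr)-o(\log N).
\]
Taking the supremum over $(V,X,Y)$ proves the lemma.
\end{proof}

\section{Proof of Lemma~\ref{lm:sep}}\label{sec:sep}

Let $\lambda_1=1$, and draw $\lambda_2,\dots,\lambda_\rho$ independently and uniformly from $[0,1]$. Put $\xi_i=j_i+\psi j_i'$, and let $(\tilde\xi_i)$ be an independent copy of $(\xi_i)$. With $\eta=\rho K/N$, consider the collision event
\[
\mathcal E=\Bigl\{\Bigl|\sum_i\lambda_i(\xi_i-\tilde\xi_i)\Bigr|<\eta\Bigr\}.
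\]
By \eqref{eq:layers}, two independent samples of $N(v+\psi u)$ are less than $1$ apart exactly when $\mathcal E$ occurs. By \eqref{eq:sepK}, each $\xi_i$ is uniform on $K_i^2$ points, and every interval $I$ of length $\tau$ satisfies
\begin{equation}\label{eq:ball}
\Pr[\xi_1\in I]\le\frac{4K\tau+1}{K^2}.
\end{equation}
We split $\mathcal E$ into two cases.

\emph{Case 1: $\xi_i=\tilde\xi_i$ for all $i\ge2$.} This case has probability $K^2/M^2\le1$. Given it, \eqref{eq:ball} with $\tau=2\eta$ bounds the probability of $\mathcal E$ by $8\rho/N+K^{-2}$. The contribution of this case is at most $8\rho/N+M^{-2}\le(8\rho+4)/N$.

\emph{Case 2: $\xi_i\ne\tilde\xi_i$ for some $i\ge2$.} Take the least such $i$, and put $\tau=|\xi_i-\tilde\xi_i|\ge1/(4K)$. Condition on all variables except $\xi_1$ and $\lambda_i$. The term $\lambda_i(\xi_i-\tilde\xi_i)$ is then uniform on an interval of length $\tau$. By \eqref{eq:ball}, the sum $\xi_1+\lambda_i(\xi_i-\tilde\xi_i)$ has a density bounded by
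\[
\frac{4K\tau+1}{K^2\tau}\le\frac8K.
\]
The contribution of this case is at most $16\eta/K=16\rho/N$.

Altogether $\Pr[\mathcal E]\le28\rho/N$, so the same bound holds for some fixed weights. For these weights, two independent samples of $\fl{S/F}$ coincide with probability at most $28\rho/N$. The entropy of a random variable is at least minus the logarithm of its collision probability, which proves the lemma.

\section{Conclusion}\label{sec:concl}

We determined the secure GDoF of the Gaussian wiretap channel with a helper for all link strengths and all coefficients, and the secure capacity to within a constant gap under an explicit condition on the cross ratio. We also showed that the approximation $\bar C$ cannot have a bounded gap for all channels.

Two questions remain. First, we have no closed form for $\sigma(\theta)$ at rational $\theta\ne1$, and our bounds on it are far apart. The corresponding question for interference channels is tied to open problems in additive combinatorics \cite{SB}. Second, for balanced channels, Corollary~\ref{cor:gap} does not decide whether the gap is bounded at Liouville cross ratios outside the class in part (iii). The GDoF at those cross ratios is settled by Theorem~\ref{thm:gdof}.

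\appendices

\section{Proof of Proposition~\ref{prop:sigma}}\label{app:sigma}

For a triple as in \eqref{eq:sigma}, let $R_0$ be the numerator and $H_0$ the denominator. Define the nonnegative quantities
\[
\delta_1=\Hen(X+Y)-\Hen(X),\qquad\delta_2=\Hen(X+\theta Y\mid V)-\Hen(Y).
\]
Then $R_0\le\Imu(V;X+\theta Y)=H_0-\Hen(Y)-\delta_2$. Also
\[
R_0\le\Imu(V;X)-\Imu(V;X+Y)\le\Hen(X\mid X+Y)=\Hen(Y)-\delta_1.
\]
Adding these gives
\begin{equation}\label{eq:slack}
\delta_1+\delta_2\le H_0-2R_0.
\end{equation}
Hence $\sigma\le1/2$. A constant $V$ shows that $\sigma\ge0$, and $\sigma(1)=0$ is immediate.

\subsection{Lower bounds}

Let $V=X$ and $Y$ be uniform on $\{0,\dots,K-1\}$, with $K\ge2$. If $X+\theta Y$ determines $(X,Y)$, then $R_0\ge\log K-1$ and $H_0=2\log K$. This is the case for every $K$ when $\theta$ is irrational, and for $K=\max\{|r|,s\}$ when $\theta=r/s$. Both of the corresponding claims follow.

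For an integer $\theta=k\ge2$, we add artificial noise at the transmitter. Let $q=\lceil\sqrt k\rceil$. Take $V$ and $Y$ uniform on $\{0,\dots,k-1\}$ and $W$ uniform on $\{0,\dots,q-1\}$, all independent, and put $X=V+kW$. Then $X+kY\equiv V\pmod k$, so $\Imu(V;X+kY)=\log k$, while $H_0\le\log(k(k+q))$. Since $kW+Y$ is uniform on $\{0,\dots,kq-1\}$, we have $\Imu(V;X+Y)\le\log(1+1/q)$. Therefore $\sigma(k)\ge\frac12-O(k^{-1/2})$. In particular, the power of $|rs|$ in \eqref{eq:sigmaup} cannot be replaced by a power of its logarithm.

\subsection{Proof of bound \eqref{eq:sigmaup}}

All random variables in this subsection take finitely many rational values. Write
\[
\partial(Z;U)=\Hen(Z+U)-\Hen(Z),
\]
evaluated for independent copies of $Z$ and $U$. This quantity is unchanged when both arguments are multiplied by the same nonzero number.

For independent $Z,U,W$, data processing gives $\Imu(U;Z+W+U)\le\min\{\Imu(U;Z+U),\Imu(U;W+U)\}$. This is the Kaimanovich--Vershik inequality \cite{KV}, and it implies
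\begin{equation}\label{eq:KV}
\partial(Z;U)\le\partial(Z;U+W)\le\partial(Z;W)+\min\{\partial(Z;U),\partial(W;U)\}.
\end{equation}
We also use Ruzsa's triangle inequality \cite{Ruzsa}: if $W$ is independent of the pair $(U_1,U_2)$, then
\begin{equation}\label{eq:Ruzsa}
\Hen(U_1-U_2)+\Hen(W)\le\Hen(U_1+W,U_2+W)\le\Hen(U_1+W)+\Hen(U_2+W).
\end{equation}

Let $\theta=r/s$ and $\tau=4+7\log|rs|$. The next lemma is an inequality for sums of dilates of the kind proved in \cite{Bukh,WSV}. We include a proof for completeness.

\begin{lemma}\label{lm:dil}
For every $S$, we have $\partial(S;\theta S)\le\tau\,\partial(S;S)$.
\end{lemma}
\begin{proof}
Put $\phi(t)=\partial(S;tS)$ for rational $t\ne0$, and $e=\phi(1)$. Scaling and \eqref{eq:KV} give $\phi(1/t)=\phi(t)$ and $\phi(tt')\le\phi(t)+\phi(t')$.

Let $S'$ and $S''$ be independent copies of $S$. Taking $(U_1,U_2,W)=(S,S',S'')$ in \eqref{eq:Ruzsa} gives $\phi(-1)\le2e$. Taking $(U_1,U_2,W)=(S'+tS,-S,S'')$ and using \eqref{eq:KV} gives, for $t>0$,
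\[
\phi(t+1)\le\phi(t)+e+\phi(-1)\le\phi(t)+3e.
\]
Hence $\phi(2)\le4e$, $\phi(2t)\le\phi(t)+4e$ and $\phi(2t+1)\le\phi(t)+7e$. By induction on the binary expansion, $\phi(k)\le(1+7\log k)e$ for integers $k\ge1$. Finally, $\phi(r/s)\le\phi(-1)+\phi(|r|)+\phi(s)\le\tau e$.
\end{proof}

The auxiliary variable $V$ prevents a direct use of this lemma, because $\Hen(X)$ may be much larger than $\Hen(Y)$. We need a version for two variables of unequal entropy. The pigeonhole step below is the one used for the asymmetric Balog--Szemer\'edi--Gowers theorem \cite{TV}.

\begin{lemma}\label{lm:asym}
Let $\Lambda=2^{33}|rs|^{56}$. For all $Z$ and $U$, we have $\partial(Z;\theta U)\le\frac18\Hen(Z)+\Lambda\,\partial(Z;U)$.
\end{lemma}
\begin{proof}
Let $J=\lceil8\tau\rceil$, so that $2^J\le\Lambda$. Let $S_j$ be a sum of $2^j$ independent copies of $U$. By \eqref{eq:KV}, $\partial(Z;S_j)\le2^j\partial(Z;U)$. Hence
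\[
\sum_{j=0}^{J-1}\partial(S_j;S_j)=\Hen(S_J)-\Hen(U)\le\Hen(Z)+2^J\partial(Z;U).
\]
Choose $j<J$ for which the summand is smallest. By \eqref{eq:KV} and Lemma~\ref{lm:dil},
\begin{align*}
\partial(Z;\theta U)\le\partial(Z;\theta S_j)&\le\partial(Z;S_j)+\partial(S_j;\theta S_j)\\
&\le2^{J-1}\partial(Z;U)+\frac\tau J\bigl(\Hen(Z)+2^J\partial(Z;U)\bigr).
\end{align*}
Since $\tau/J\le1/8$, the claim follows.
\end{proof}

We return to the triple $(V,X,Y)$ and write
\[
R_0=\bigl[\Hen(X+\theta Y)-\Hen(X+Y)\bigr]+\bigl[\Hen(X+Y\mid V)-\Hen(X+\theta Y\mid V)\bigr].
\]
By Lemma~\ref{lm:asym}, the first bracket is at most $\partial(X;\theta Y)\le\frac18\Hen(X)+\Lambda\delta_1$. Let $X_v$ have the law of $X$ given $V=v$. The second bracket is at most the average over $v$ of
\[
\partial(Y;X_v)=\partial(\theta Y;\theta X_v)\le\tfrac18\Hen(Y)+\Lambda\,\partial(\theta Y;X_v),
\]
and the average of $\partial(\theta Y;X_v)$ is $\delta_2$. Both $\Hen(X)$ and $\Hen(Y)$ are at most $H_0$. With \eqref{eq:slack}, we obtain $R_0\le\frac14H_0+\Lambda(H_0-2R_0)$. Therefore
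\[
\frac{R_0}{H_0}\le\frac12-\frac{1}{4(2\Lambda+1)}\le\frac12-2^{-37}|rs|^{-56}.
\]

\section{Proof of Corollary~\ref{cor:gap}}\label{app:gap}

For (i) and (ii), let $r/s$ be as in Theorem~\ref{thm:gap}(b). If $r=0$, the gap is $O(1)$, so assume $r\ne0$.

\emph{Part (i).} If $\theta\notin\mathcal O_\omega$, then $(2s)^{-\omega}\le|s\psi-r|\le1/\sqrt N$. Hence $\log2N/\log2s\le2\omega+1$, which gives the gap.

For the measure, fix any $s\ge1$ and put $\epsilon=(2s)^{-\omega}\le1/8$. Only $1\le|r|\le s$ can contribute, since $|\psi|\le1$. The set $\{|s\psi-r|<\epsilon\}$ has $\mathrm d\psi/|\psi|$-measure at most $\ln\frac{|r|+\epsilon}{|r|-\epsilon}\le3\epsilon$. Summing over $r$ and $s$ gives at most $6\sum_ss(2s)^{-\omega}\le10\cdot2^{-\omega}$. Each $\psi$ comes from at most two values of $\theta$, and inversion preserves the measure.

\emph{Part (ii).} By \eqref{eq:Cd}, it is enough to bound $\bar C-C$ from above. Let $\Delta\ne0$. If $N<4$, then $\log2N/\log2s\le3$. If $N\ge4$, then $s|\psi|\ge|r|-1/2\ge1/2$, so
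\[
\log2s\ge\log\frac1{|\psi|}=\frac{|\Delta|}{2}\log P-O(1),\qquad\log2N\le\frac{\max\{a,b\}}{2}\log P+O(1).
\]
The gap is therefore $O(1+\max\{a,b\}/|\Delta|)$ for all large $P$. If $\Delta=0$ and $\theta$ is irrational and not a Liouville number, then $\psi$ has finite irrationality exponent. So $\theta\notin\mathcal O_\omega$ for some $\omega$, and part (i) applies.

\emph{Part (iii).} Here $\theta$ is fixed, and $N$ is a continuous function of $P$ that tends to infinity. For large $N$, \eqref{eq:Cbar2} gives $\bar C=\log F+\frac12\log N$. By Theorem~\ref{thm:gap}(c) and \eqref{eq:sigmaup}, every nonzero reduced fraction with $|\theta-r/s|\le1/N$ then satisfies
\[
\bar C-C\ge2^{-37}|rs|^{-56}\log N-O(\log2|rs|).
\]
For rational $\theta$, take $r/s=\theta$ and let $N\to\infty$. In the other case, choose $P$ so that $\log N=|rs|^{57}$, along the given fractions. In both cases the right side tends to infinity.

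\end{document}
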